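\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.19in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\CP{\mathbb{CP}}
\def\re{\mathrm{Re}\,}
\def\im{\mathrm{Im}\,}

\begin{document}

\title[Generic Non-Integrability]{Real Algebraic Symplectic Manifolds Are Generically Non-Integrable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(M,\omega)$ be a compact real algebraic symplectic manifold of dimension $2n\geq 4$. A problem of Fomenko asks whether it carries $n$ independent polynomial or rational functions in involution. We show that the answer is generically negative, whatever the symplectomorphism type. After an arbitrarily small algebraic perturbation of $\omega$ in its cohomology class, any two commuting semialgebraic functions are dependent, even locally, and no isotropic surface is semialgebraic. Every closed symplectic manifold of dimension at least four has such a model, and a very general polarized abelian variety is one. For the real part of a very general multiple of the holomorphic form on a projective hyperk\"ahler manifold, algebraic integrals exist exactly when there is a holomorphic Lagrangian fibration.
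\end{abstract}
\maketitle

\section{Introduction}

A Hamiltonian system with $n$ degrees of freedom is integrable when it has $n$ independent integrals of motion in involution. In many classical examples, the phase space, the symplectic form and the integrals are all algebraic. A large supply comes from coadjoint orbits. A. Mishchenko and A. Fomenko \cite{MF78} constructed complete commuting families of polynomials on the duals of semisimple Lie algebras, and S. Sadetov \cite{Sad04} extended the existence to all Lie algebras. See \cite{Zung26} for a recent survey of integrable systems.

This work led Fomenko to ask whether an arbitrary symplectic manifold carries a complete commuting family with the same regularity as the manifold itself \cite{TF84, Fom88}. The question has smooth, analytic, rational and polynomial versions. The smooth one has a positive answer, obtained from functions supported in disjoint Darboux balls \cite{Fom88}. D. Markushevich \cite{Mar88} studied a complex analogue and found obstructions to meromorphic integrals on compact holomorphic symplectic manifolds. In the real setting, the familiar obstructions concern Hamiltonians of a prescribed kind, such as geodesic flows \cite{Koz79, Tai87, LLZ26}.

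In this paper, we answer the rational and polynomial versions negatively for every closed symplectic manifold of dimension at least four and a suitable algebraic model of it. By a \emph{real algebraic symplectic manifold} we mean a compact, connected, nonsingular real algebraic set $M\subset\R^N$ with a symplectic form whose coefficients are rational functions without poles on $M$. Recall that a function or a submanifold is called Nash if it is analytic and semialgebraic. The following property turns out to be the relevant one.

\begin{definition}
A $2$-form $\omega$ on $M$ is \emph{anisotropic} if, for every $k\geq1$ and every connected Nash submanifold $L\subset M$ of dimension $2k$, the restriction of $\omega^k$ to $L$ is not identically zero.
\end{definition}

Our first theorem states that this property is generic. After a translation, we may assume that all coordinates $x_1,\dots,x_N$ are positive on $M$.

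\begin{theorem}\label{main1}
Let $(M,\omega)$ be a real algebraic symplectic manifold. There is a countable field $K\subset\C$ such that
\begin{equation}\label{pert}
\omega_c=\omega+\sum_{i<j}c_{ij}\,\frac{dx_i\wedge dx_j}{x_ix_j}
\end{equation}
is anisotropic whenever the real numbers $c_{ij}$ are algebraically independent over $K$. In particular, it is anisotropic for almost every $c$. If $c$ is small, then $(M,\omega_c)$ is symplectomorphic to $(M,\omega)$.
\end{theorem}

Combining this with algebraic approximation gives the following.

\begin{corollary}\label{cor1}
Every closed connected symplectic manifold of dimension at least four is symplectomorphic to a real algebraic symplectic manifold, with a polynomial symplectic form, on which:
\begin{itemize}
\item any two semialgebraic $C^1$ functions $f,h$ on an open set with $\{f,h\}=0$ satisfy $df\wedge dh=0$;
\item there is no semialgebraic isotropic $C^1$ submanifold of dimension two or more.
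\end{itemize}
Thus no non-constant polynomial, rational or algebraic Hamiltonian has a second independent integral of any of these kinds, even locally.
\end{corollary}

\begin{remark}
The closest precedent that we know concerns a torus with a generic log-canonical bracket. There one can show that commuting rational functions are dependent by comparing leading monomials. This kind of argument is familiar from quantum tori and their Poisson analogues \cite{MP88, GL11}, and we do not claim that special case. Theorem \ref{main1} applies to an arbitrary $(M,\omega)$, and it excludes individual submanifolds as well as fibrations. One may also compare the work of J. Bernstein and V. Lunts \cite{BL88}, where the form is standard and the Hamiltonian is generic.
\end{remark}

\begin{remark}
The conclusion depends on the algebraic model. For instance, the moment map of the standard torus action makes $\CP^n$ polynomially integrable, while almost every small perturbation \eqref{pert} destroys this property. We do not settle the analytic version of the problem. Nor do we produce a symplectic manifold all of whose algebraic models are non-integrable.
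\end{remark}

Next we turn to symplectic forms which are given by the geometry and are not perturbed. A complex projective manifold is a real algebraic set in a natural way; see Section \ref{projective}. As usual, very general means outside a countable union of proper analytic subsets, which here are real analytic.

\begin{theorem}\label{main2}
Let $A$ be a very general complex abelian variety with a polarization of a given type. Then the translation invariant K\"ahler form representing the polarization is polynomial and anisotropic. If $\dim_\C A\geq2$, both conclusions of Corollary \ref{cor1} hold on $A$.
\end{theorem}

For hyperk\"ahler manifolds there is an exact criterion. We call $(M^{2n},\omega)$ \emph{Nash integrable} if there are $n$ commuting Nash functions on $M$ whose differentials are independent on a dense set. Polynomials, and rational functions without poles on $M$, are Nash.

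\begin{theorem}\label{main3}
Let $Z$ be a projective hyperk\"ahler manifold with holomorphic symplectic form $\sigma$, and let $\omega_\theta=\re(e^{i\theta}\sigma)$. For all but countably many $\theta\in\R$, every Lagrangian Nash submanifold of $(Z,\omega_\theta)$ is complex. For these $\theta$, $(Z,\omega_\theta)$ is Nash integrable if and only if $Z$ has a holomorphic Lagrangian fibration.
\end{theorem}

The exceptional phases can be controlled well enough to give a simply connected example with rational coefficients.

\begin{corollary}\label{cor2}
Let $Z\subset\CP^3$ be a smooth quartic surface defined over $\Q$ with geometric Picard number one, and let $\sigma\neq0$ be a holomorphic $2$-form defined over $\Q$. Then $(Z,\re\sigma+\im\sigma)$ is not Nash integrable.
\end{corollary}

\begin{remark}
Such quartics were constructed by R. van Luijk \cite{vL07}. Some phases have to be excluded in the first assertion of Theorem \ref{main3}. Indeed, if $Z$ and $\sigma$ are defined over $\R$, then a non-empty real locus is Lagrangian for $\im\sigma$ and is not complex.
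\end{remark}

Section \ref{prelim} collects the results that we quote. Section \ref{aniso} relates anisotropy to integrals of motion and describes the complexification of a Nash submanifold. Theorem \ref{main1} and Corollary \ref{cor1} are proved in Section \ref{log}, Theorem \ref{main2} in Section \ref{abelian}, and the remaining statements in Section \ref{lagr}. The three theorems share the following plan.
\begin{itemize}
\item Step 1: If $\omega^k$ vanishes on a Nash submanifold $L$, then its class vanishes in the cohomology of the complexification of $L$ (Lemma \ref{complexify}).
\item Step 2: The kernel of restriction is defined over $\Q$. For a generic form, it therefore contains many other classes.
\item Step 3: These classes are represented by logarithmic or holomorphic forms, which by Hodge theory must vanish on $L$ pointwise.
\end{itemize}
Using the kernel of restriction in this way is a standard device for complex Lagrangian subvarieties; see C. Voisin \cite{Voi92} and F. Bogomolov--Y. Tschinkel \cite{BT00}. We apply it to the complexification of a real manifold, where a form that is exact on $M$ can have a generic class.

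\section{Preliminaries}\label{prelim}

Here we set up terminology and state the facts needed from real algebraic geometry and Hodge theory.

\subsection{Notation and Convention}
For a function $f$ on $(M,\omega)$, the vector field $X_f$ is defined by $\imath_{X_f}\omega=df$, and $\{f,h\}=\omega(X_f,X_h)$. A form \emph{vanishes on} a submanifold if its pull-back to that submanifold is zero. A submanifold is isotropic if $\omega$ vanishes on it, and Lagrangian if, in addition, it has half the dimension of $M$. Submanifolds are non-empty. For a $\Q$-vector space $V$ and a field $F\supset\Q$, we write $V_F=V\otimes_\Q F$.

We use two classical facts about a closed manifold $M^{2n}$.
\begin{itemize}
\item The members of a smooth path of cohomologous symplectic forms are symplectomorphic (Moser \cite{Mos65}).
\item If $f_1,\dots,f_n$ commute, then each component of a regular fiber of $(f_1,\dots,f_n)$ is a Lagrangian torus (Liouville--Arnold).
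\end{itemize}

\subsection{Real Algebraic Sets and Nash Manifolds}
Our reference is \cite{BCR98}. A nonsingular real algebraic set $M\subset\R^N$ lies in the smooth locus of its Zariski closure in $\C^N$. A form on $M$ is \emph{polynomial} if it is the restriction of a form on $\R^N$ with polynomial coefficients. It is \emph{regular} if it is a polynomial form divided by a polynomial without zeros on $M$. A map is regular if its components are regular functions. The following facts are in \cite[Chapters 2 and 8]{BCR98}.
\begin{itemize}
\item The connected components of a semialgebraic set are semialgebraic.
\item A semialgebraic set has the same dimension as its Zariski closure.
\item A semialgebraic set is a finite disjoint union of Nash submanifolds, each Nash diffeomorphic to an open cube.
\item A smooth semialgebraic function on a Nash manifold is Nash. An analytic branch of an algebraic function is locally Nash.
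\end{itemize}

We also need the Nash--Tognoli theorem in its version for maps.

\begin{theorem}\cite[Sections 2.7 and 2.8]{AK92}\label{tognoli}
Let $W$ be a compact nonsingular real algebraic set such that $H_*(W,\Z/2)$ is spanned by the fundamental classes of nonsingular algebraic subsets. Let $\phi$ be a smooth map from a closed manifold $M$ to $W$. Then there are a nonsingular real algebraic set $M'$, a diffeomorphism $h:M'\to M$, and a regular map $M'\to W$ homotopic to $\phi\circ h$.
\end{theorem}

\subsection{Hodge Theory}
Let $U$ be a smooth complex quasi-projective variety. It has a smooth projective compactification $\overline U$ whose boundary $D$ has normal crossings.

\begin{theorem}\cite[Corollaires 3.2.13 and 3.2.14]{Del71}\label{deligne}
Every form in $H^0(\overline U,\Omega^p(\log D))$ is closed, and the map from this space to $H^p(U,\C)$ is injective.
\end{theorem}

An algebraic function $u:U\to\C^*$ is, near each point of $D$, a unit times a Laurent monomial in the local equations of $D$. Hence $du/u$ is logarithmic, and we obtain the following.

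\begin{corollary}\label{units}
Let $u_1,\dots,u_p:U\to\C^*$ be algebraic. If the class of $\frac{du_1}{u_1}\wedge\dots\wedge\frac{du_p}{u_p}$ in $H^p(U,\C)$ is zero, then the form is zero.
\end{corollary}

For $D=\emptyset$, Theorem \ref{deligne} says that a non-zero holomorphic form on a projective manifold has a non-zero class. Recall also that the rational Hodge structures of a projective manifold are semisimple. The kernel of pull-back by a holomorphic or antiholomorphic map of projective manifolds is a Hodge substructure.

\subsection{Projective Manifolds as Real Algebraic Sets}\label{projective}
We embed $\CP^r$ in the real vector space of Hermitian matrices by $[z]\mapsto z\bar z^T/\bar z^Tz$. The complexification of this vector space is the space of all complex matrices.

Let $Z\subset\CP^r$ be a connected projective manifold and $\overline Z$ its complex conjugate. The map
\[([z],[w])\mapsto zw^T/w^Tz\]
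identifies the Zariski open set $\{w^Tz\neq0\}\subset Z\times\overline Z$ with a closed, smooth, irreducible subvariety $X$ of the space of matrices. Its inverse sends an idempotent $P$ of rank one to the images of $P$ and $P^T$. The Hermitian points of $X$ are those with $[w]=[\bar z]$, and they form a copy of $Z$. Since $\dim_\R Z=\dim_\C X$, it follows that $Z$ is a nonsingular real algebraic set with Zariski closure $X$.

We regard $\overline Z$ as the manifold $Z$ with the opposite complex structure, so that the real points form the diagonal of $Z\times\overline Z$. A holomorphic form on $Z\times\overline Z$ is algebraic, and an algebraic form on the smooth affine variety $X$ is the restriction of a polynomial form. Therefore, the real and imaginary parts of its restriction to the diagonal are polynomial forms on $Z$.

\subsection{Hyperk\"ahler Manifolds}
A projective manifold $Z$ of complex dimension $2m$ is \emph{hyperk\"ahler} if it is simply connected and $H^{2,0}(Z)$ is spanned by a holomorphic symplectic form $\sigma$. A \emph{holomorphic Lagrangian fibration} is a surjective morphism onto a projective variety of dimension $m$ such that $\sigma$ vanishes on its general fiber. The following is classical for K3 surfaces. In general, it answers a question of A. Beauville.

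\begin{theorem}\cite{GLR13, HW13, Mat14}\label{beauville}
Suppose that $Z$ contains, as a complex submanifold, a complex torus of dimension $m$ on which $\sigma$ vanishes. Then $Z$ has a holomorphic Lagrangian fibration.
\end{theorem}

\section{Anisotropy}\label{aniso}

In this section, we first explain why anisotropy rules out integrals of motion. We then transfer the vanishing of a form from a Nash submanifold to a complex variety.

\begin{lemma}\label{rank}
Let $\omega$ be anisotropic and let $S\subset M$ be a semialgebraic $C^1$ submanifold of dimension at least $2k$, with $k\geq1$. Then $\omega^k$ does not vanish on $S$.
\end{lemma}
\begin{proof}
One of the cubes in a Nash decomposition of $S$ has dimension at least $2k$. A coordinate slice of that cube is a connected Nash submanifold $L\subset S$ of dimension $2k$. If $\omega^k$ vanished on $S$, it would vanish on $L$.
\end{proof}

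\begin{proposition}\label{nointegral}
Let $(M,\omega)$ be a real algebraic symplectic manifold of dimension $2n\geq4$ with $\omega$ anisotropic. Then both conclusions of Corollary \ref{cor1} hold on $M$.
\end{proposition}
\begin{proof}
The second conclusion is Lemma \ref{rank} for $k=1$. For the first, suppose that $\{f,h\}=0$ and that $df\wedge dh\neq0$ at a point $p$. In a small ball around $p$, the set
\[S=\{f=f(p),\ h=h(p)\}\]
is a semialgebraic $C^1$ submanifold of dimension $2n-2\geq2$. The field $X_f$ has no zeros on $S$. It is tangent to $S$ because $df(X_f)=dh(X_f)=0$. Moreover, $\omega(X_f,v)=df(v)=0$ for every $v$ tangent to $S$. Thus $\omega$ is degenerate on each tangent space of $S$, and $\omega^{n-1}$ vanishes on $S$. This contradicts Lemma \ref{rank}.
\end{proof}

\begin{lemma}\label{complexify}
Let $X\subset\C^N$ be a smooth, Zariski locally closed subvariety, and let $L\subset X\cap\R^N$ be a connected Nash submanifold. Let $Y$ be the smooth locus of the Zariski closure of $L$ in $X$. Then $Y$ is irreducible, and an algebraic form on $X$ vanishes on $L$ if and only if it vanishes on $Y$.
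\end{lemma}
\begin{proof}
Since $L$ is connected and analytic, the complex polynomials which vanish on $L$ form a prime ideal. So $Y$ is irreducible. This ideal is generated by real polynomials, and hence $\dim_\C Y=\dim_\R L$.

The set $L\setminus Y$ is a proper analytic subset of $L$. Consequently, $L\cap Y$ is dense in $L$ and Zariski dense in $Y$. At $p\in L\cap Y$, the space $T_pY$ contains $T_pL\oplus iT_pL$, and the two have the same dimension. Thus a complex multilinear form is zero on $T_pL$ exactly when it is zero on $T_pY$. The two density statements give the two implications.
\end{proof}

\begin{corollary}\label{resolve}
Let $Z$ be a connected projective manifold and $L\subset Z$ a connected Nash submanifold. There are a projective manifold $\widehat Y$ and a morphism $\nu:\widehat Y\to Z\times\overline Z$ with the following property. A holomorphic form $\alpha$ on $Z\times\overline Z$ vanishes on $L$, viewed inside the diagonal, if and only if $\nu^*[\alpha]=0$ in $H^*(\widehat Y,\C)$.
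\end{corollary}
\begin{proof}
Apply Lemma \ref{complexify} to the variety $X$ of Section \ref{projective}. Let $\nu$ be a resolution of the closure of $Y$ in $Z\times\overline Z$. Then $\alpha$ vanishes on $Y$ exactly when the holomorphic form $\nu^*\alpha$ is zero, and this holds exactly when its class is zero.
\end{proof}

\section{Logarithmic Perturbations}\label{log}

In this section, we prove Theorem \ref{main1} and its corollary. Let $(M,\omega)$ be a real algebraic symplectic manifold on which $x_1,\dots,x_N$ are positive, and let $Q$ be a denominator of $\omega$ without zeros on $M$. From the Zariski closure of $M$ in $\C^N$, remove the singular locus and the zero set of $Qx_1\cdots x_N$. The result is a smooth variety $X\supset M$. Both $\omega$ and
\[\eta_{ij}=\frac{dx_i}{x_i}\wedge\frac{dx_j}{x_j}\]
extend to algebraic forms on $X$. They are closed there; for $\omega$, apply Lemma \ref{complexify} to $d\omega$ and $L=M$.

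The space $H^2(X,\Q)$ has finite dimension. Fix a basis, and let $K\subset\C$ be the field generated by the coordinates of $[\omega]$ and of all the $[\eta_{ij}]$. It is countable. Note that $K$ is chosen before any submanifold of $M$.

\begin{lemma}\label{generic}
Let the numbers $c_{ij}$ be algebraically independent over $K$, and let $Y\subset X$ be a smooth, locally closed subvariety on which $\omega_c^k$ vanishes. Then, for all $i_1<\dots<i_{2k}$, the form $dx_{i_1}\wedge\dots\wedge dx_{i_{2k}}$ vanishes on $Y$.
\end{lemma}
\begin{proof}
For variables $t=(t_{ij})$, consider
\[P(t)=\Big([\omega]+\sum_{i<j}t_{ij}[\eta_{ij}]\Big)^k\Big|_Y\in H^{2k}(Y,\C).\]
Restriction and cup product are defined over $\Q$. So, in a basis of $H^{2k}(Y,\Q)$, the coordinates of $P$ are polynomials in $t$ with coefficients in $K$. They vanish at $t=c$, and therefore they vanish identically. In particular, the homogeneous part of degree $k$ is zero:
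\[\Big(\sum_{i<j}t_{ij}[\eta_{ij}]\Big)^k\Big|_Y=0\quad\text{for all }t.\]
Put $t_{i_1i_2}=t_{i_3i_4}=\dots=t_{i_{2k-1}i_{2k}}=1$ and let the other variables be zero. We find that
\[k!\,\frac{dx_{i_1}}{x_{i_1}}\wedge\dots\wedge\frac{dx_{i_{2k}}}{x_{i_{2k}}}\]
has zero class on $Y$. The functions $x_i$ have no zeros on $Y$, so Corollary \ref{units} shows that the form itself vanishes on $Y$.
\end{proof}

\begin{lemma}\label{model}
Every closed connected symplectic manifold is symplectomorphic to a real algebraic symplectic manifold.
\end{lemma}
\begin{proof}
Let $(M,\omega)$ be the given manifold. Choose integral classes $a_1,\dots,a_b$ which form a basis of $H^2(M,\R)$. For large $r$, there are smooth maps $\phi_j:M\to\CP^r$ with $\phi_j^*[\omega_{FS}]=a_j$, where $\omega_{FS}$ is the Fubini--Study form in the hyperplane class. In terms of Hermitian projections $P$, this form is a constant multiple of $\mathrm{tr}(P\,dP\wedge dP)$, so it is polynomial.

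The mod $2$ homology of $(\CP^r)^b$ is spanned by products of linear subspaces. By Theorem \ref{tognoli}, we may thus assume that $M$ is a nonsingular real algebraic set and that each $\phi_j$ is regular. Write
\[\omega=\sum_j s_j\,\phi_j^*\omega_{FS}+d\beta\]
with real numbers $s_j$ and a smooth $1$-form $\beta$. Extend $\beta$ to the ambient Euclidean space, and approximate it in $C^1$ on a ball containing $M$ by a polynomial form $\beta'$. Then $\omega'=\sum_j s_j\phi_j^*\omega_{FS}+d\beta'$ is regular. For a close enough approximation, the segment from $\omega$ to $\omega'$ consists of cohomologous symplectic forms, and Moser's theorem applies.
\end{proof}

We can now prove the first two statements of the introduction.

\begin{proof}[Proof of Theorem \ref{main1}]
Let the $c_{ij}$ be algebraically independent over $K$. Suppose that $\omega_c^k$ vanishes on a connected Nash submanifold $L$ of dimension $2k$. By Lemma \ref{complexify}, it vanishes on the associated variety $Y$. By Lemma \ref{generic}, so does every form $dx_{i_1}\wedge\dots\wedge dx_{i_{2k}}$. Lemma \ref{complexify} then shows that all these forms vanish on $L$. This is impossible for a $2k$-dimensional submanifold of $\R^N$. Hence $\omega_c$ is anisotropic.

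The excluded parameters lie in the zero sets of countably many non-zero polynomials, so they have measure zero. Finally, $\eta_{ij}=d(\log x_i\,d\log x_j)$ is exact on $M$. For small $c$, the forms $\omega_{sc}$ with $0\leq s\leq1$ are thus symplectic and cohomologous, and Moser's theorem gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor1}]
Lemma \ref{model} and Theorem \ref{main1} provide a real algebraic model $(M,\omega)$ with $\omega$ anisotropic. If $Q$ is a denominator of $\omega$ without zeros on $M$, replace $M$ by
\[\{(x,u)\in M\times\R:\ uQ(x)=1\}.\]
The projection to $M$ is regular with a regular inverse. So the pulled back form is still anisotropic, and it is now polynomial. Proposition \ref{nointegral} completes the proof.
\end{proof}

\section{Abelian Varieties}\label{abelian}

In this section, the symplectic form is fixed and the complex structure is generic. Let $\Lambda$ be a lattice of rank $2g$ with a non-degenerate integral alternating form $\omega$, and let $\mathfrak g=\mathfrak{sp}(\Lambda_\Q,\omega)$. Abelian varieties with this type of polarization are given by the complex structures $J$ on $\Lambda_\R$ which are compatible with $\omega$. Each such $J$ lies in $\mathfrak g_\R$.

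\begin{lemma}\label{veryg}
A very general $J$ lies in $V_\R$ for no proper subspace $V\subset\mathfrak g$.
\end{lemma}
\begin{proof}
The compatible complex structures form a connected adjoint orbit. Its linear span is a non-zero ideal of the simple Lie algebra $\mathfrak g_\R$, and so is all of $\mathfrak g_\R$. Each $V_\R$ therefore meets the orbit in a proper analytic subset. There are only countably many $V$.
\end{proof}

Fix $J$ as in Lemma \ref{veryg} and let $A=(\Lambda_\R/\Lambda,J)$. The cohomology of $A\times\overline A$ is the exterior algebra on the dual of $\Lambda_\Q\oplus\Lambda_\Q$. The Lie algebra $\mathfrak g\oplus\mathfrak g$ acts on it by derivations.

\begin{lemma}\label{stable}
Every Hodge substructure $R\subset H^d(A\times\overline A,\Q)$ is preserved by $\mathfrak g\oplus\mathfrak g$.
\end{lemma}
\begin{proof}
Let $\mathfrak s\subset\mathfrak g\oplus\mathfrak g$ be the subalgebra preserving $R$. It is cut out by rational linear equations, so $\mathfrak s_\R$ is the subalgebra preserving $R_\R$. The complex structure of $A\times\overline A$ is $(J,-J)$. It acts by a scalar on each Hodge component, and hence lies in $\mathfrak s_\R$.

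Let $V=\{u\in\mathfrak g:(u,-u)\in\mathfrak s\}$. Then $J\in V_\R$, so $V=\mathfrak g$. Consequently, for all $u,v\in\mathfrak g$,
\[([u,v],[u,v])=[(u,-u),(v,-v)]\in\mathfrak s.\]
Since $[\mathfrak g,\mathfrak g]=\mathfrak g$, the algebra $\mathfrak s$ contains the diagonal as well as the antidiagonal. These two span $\mathfrak g\oplus\mathfrak g$.
\end{proof}

\begin{lemma}\label{plane}
For every real subspace $P\subset\C^g$ of dimension $2k$, some constant form of type $(k,k)$ is non-zero on $P$.
\end{lemma}
\begin{proof}
Let $P_0=P\cap iP$ have complex dimension $l$, and let $P_1$ be a real complement of $P_0$ in $P$. Suppose that $u+v+iv'=0$ with $u\in P_0$ and $v,v'\in P_1$. Then $v'\in P_0$, so $v'=0$, and hence $u=v=0$. Thus there are complex linear coordinates in which $P=\C^l\times\R^{2k-2l}\times\{0\}$. The form
\[\bigwedge_{j=1}^{l}(dz_j\wedge d\bar z_j)\wedge\bigwedge_{j=1}^{k-l}(dz_{l+2j-1}\wedge d\bar z_{l+2j})\]
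is non-zero on $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Choose linear coordinates with $\omega=\frac i2\sum dz_j\wedge d\bar z_j$, and let $w_j=\bar z_j$ be the corresponding holomorphic coordinates on $\overline A$. Then $\omega$ is the restriction to the diagonal of the holomorphic form
\[\Omega=\frac i2\sum_j dz_j\wedge dw_j\]
on $A\times\overline A$. By Section \ref{projective}, $\omega$ is polynomial.

Suppose that $\omega^k$ vanishes on a connected Nash submanifold $L$ of dimension $2k$, so that $k\leq g$. Take $\nu$ as in Corollary \ref{resolve}, and let $R$ be the kernel of $\nu^*$ on $H^{2k}(A\times\overline A,\Q)$. It is a Hodge substructure, and $R_\C$ contains $[\Omega^k]$. This class is a non-zero element of
\[W=\Lambda^k\langle dz_1,\dots,dz_g\rangle\otimes\Lambda^k\langle dw_1,\dots,dw_g\rangle.\]
The centralizer of $J$ in $\mathfrak g_\R$ is $\mathfrak u(g)$, and $W$ is an irreducible complex representation of $\mathfrak u(g)\oplus\mathfrak u(g)$. Lemma \ref{stable} therefore gives $W\subset R_\C$.

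By Corollary \ref{resolve}, every form in $W$ vanishes on $L$. On the diagonal, these are all the constant forms of type $(k,k)$. This contradicts Lemma \ref{plane} for a tangent space of $L$. Hence $\omega$ is anisotropic, and Proposition \ref{nointegral} gives the last assertion.
\end{proof}

\section{Analysis of Lagrangians}\label{lagr}

In this section, $Z$ is a projective hyperk\"ahler manifold of complex dimension $2m$. We use the symbol $\sigma$ for both the holomorphic form and its class. The symplectic form $\omega_\theta$ is the restriction to the diagonal of the holomorphic form
\[\tfrac12\big(e^{i\theta}\,\mathrm{pr}_1^*\sigma+e^{-i\theta}\,\mathrm{pr}_2^*\bar\sigma\big)\]
on $Z\times\overline Z$. In particular, it is polynomial.

\subsection{Exceptional Phases}
Let $T\subset H^2(Z,\Q)$ be the smallest subspace with $\sigma\in T_\C$. It is also the smallest one with $\bar\sigma\in T_\C$. Since $T_\C$ contains $H^{2,0}$ and $H^{0,2}$, the space $T$ is a Hodge substructure. It is irreducible. Indeed, it is semisimple, and in any splitting the line $H^{2,0}$ belongs to one summand, which is then all of $T$. Define the countable set
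\[E=\{\zeta\in\C:\ \phi(\bar\sigma)=\zeta\sigma\text{ for some }\Q\text{-linear automorphism }\phi\text{ of }T\}.\]

\begin{lemma}\label{bothparts}
If $e^{2i\theta}\notin E$, then $\sigma$ vanishes on every connected Nash submanifold $L$ which is isotropic for $\omega_\theta$.
\end{lemma}
\begin{proof}
Take $\nu$ as in Corollary \ref{resolve}. Its components are a holomorphic map $p:\widehat Y\to Z$ and an antiholomorphic map $q:\widehat Y\to Z$. As $L$ is isotropic,
\begin{equation}\label{relation}
e^{i\theta}p^*\sigma+e^{-i\theta}q^*\bar\sigma=0\quad\text{in }H^2(\widehat Y,\C).
\end{equation}
Suppose that $p^*\sigma\neq0$. Then $q^*\bar\sigma\neq0$ as well. Since $T$ is irreducible, both $p^*$ and $q^*$ are injective on $T$.

Now $p^*T$ is the smallest rational subspace whose complexification contains $p^*\sigma$. The same is true of $q^*T$ and $q^*\bar\sigma$. So \eqref{relation} implies $p^*T=q^*T$. The map $\phi=-(p^*|_T)^{-1}\circ q^*|_T$ is then a $\Q$-linear automorphism of $T$, and \eqref{relation} reads $\phi(\bar\sigma)=e^{2i\theta}\sigma$. This contradicts the choice of $\theta$. Hence $p^*\sigma=0$, and Corollary \ref{resolve}, applied to $\mathrm{pr}_1^*\sigma$, shows that $\sigma$ vanishes on $L$.
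\end{proof}

\begin{corollary}\label{complex}
If $e^{2i\theta}\notin E$, then every Lagrangian Nash submanifold of $(Z,\omega_\theta)$ is a complex submanifold on which $\sigma$ vanishes.
\end{corollary}
\begin{proof}
Let $P$ be one of its tangent spaces, so that $\dim_\R P=2m$. By Lemma \ref{bothparts} and complex bilinearity, $\sigma$ is zero on $P+iP$. Since $\sigma$ is non-degenerate, $\dim_\C(P+iP)\leq m$. Thus $P=P+iP$.
\end{proof}

\subsection{Liouville Tori}
We apply this to a regular fiber of an integrable system.

\begin{lemma}\label{torus}
Suppose that $e^{2i\theta}\notin E$ and that $(Z,\omega_\theta)$ is Nash integrable. Then $Z$ contains, as a complex submanifold, a complex torus of dimension $m$ on which $\sigma$ vanishes.
\end{lemma}
\begin{proof}
The integrals define a Nash map $Z\to\R^{2m}$ whose image has interior points. By Sard's theorem, the image contains a regular value. Let $L$ be a component of the corresponding fiber. It is a Lagrangian Nash submanifold diffeomorphic to a torus. By Corollary \ref{complex}, $L$ is a projective submanifold on which $\sigma$ vanishes.

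The rest is a standard argument. The Albanese variety of $L$ has dimension $b_1(L)/2=m$. The Albanese map induces an isomorphism on $H^1(\cdot,\Z)$. Both cohomology rings are exterior algebras on $H^1$, so it induces an isomorphism in every degree. In particular, the map has degree one. A K\"ahler class of $L$ is a pull-back, so no curve is contracted. A finite birational morphism onto a smooth variety is an isomorphism, and hence $L$ is a complex torus.
\end{proof}

\subsection{Proof of the Criterion}

\begin{proof}[Proof of Theorem \ref{main3}]
The condition $e^{2i\theta}\notin E$ excludes countably many $\theta$. For the others, the first assertion is Corollary \ref{complex}. If $(Z,\omega_\theta)$ is Nash integrable, then Lemma \ref{torus} and Theorem \ref{beauville} give a holomorphic Lagrangian fibration.

Conversely, let $\pi:Z\to B\subset\CP^s$ be such a fibration. Composing $\pi$ with the embedding of $\CP^s$ in the Hermitian matrices gives a Nash map of generic real rank $2m$. Choose $2m$ of its real components which are independent at one point. By analyticity, they are independent on a dense set. A general fiber of $\pi$ is Lagrangian for $\omega_\theta$, and the chosen functions are constant on it. Their Hamiltonian vector fields are therefore tangent to it. So their brackets vanish on a dense set, and by continuity everywhere.
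\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2}]
We have $\re\sigma+\im\sigma=\sqrt2\,\omega_\theta$ for $\theta=-\pi/4$, and $e^{2i\theta}=-i$. We claim that $-i\notin E$.

Complex conjugation is a diffeomorphism $\tau$ of $Z$ with $\tau^*\sigma=\bar\sigma$. Thus $\tau^*$ preserves $T$. Suppose that $\phi(\bar\sigma)=-i\sigma$ for a $\Q$-linear automorphism $\phi$ of $T$, and put $\psi=\phi\circ\tau^*$. Then $\psi(\sigma)=-i\sigma$. The kernel of $\psi^2+1$ is a rational subspace whose complexification contains $\sigma$, so $\psi^2=-1$ on $T$. It follows that $\dim T$ is even. However, on a projective K3 surface, $T$ is the orthogonal complement of the N\'eron--Severi group \cite[Chapter 3]{Huy16}. Here its dimension is $22-1=21$, and the claim is proved.

If the surface were Nash integrable, Lemma \ref{torus} would give a smooth curve $C\subset Z$ of genus one. By adjunction, $C^2=0$. Since the Picard number is one, every curve on $Z$ has positive self-intersection, a contradiction.
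\end{proof}

\end{document}
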